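\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Sy}{\mathscr S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Long-time equidistribution for the magnetic Schr\"odinger equation on tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
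\maketitle

\begin{abstract}
Lechaux proved that magnetic Schr\"odinger evolutions on $\T^2$ equidistribute over times $\tau_h\gg h^{-1/2}$ when an effective force does not vanish. We extend this theorem to every dimension, under a weaker condition of bracket type. For the magnetic Laplacian on $\T^d$, the exact threshold is $h^{-1+1/d}$ when the flux matrix $B_0$ is irreducible and the field has the form $B_0+\phi''B_0+B_0\phi''$, with a positivity condition on $\phi$. Conversely, this form is necessary for equidistribution by the Heisenberg time $h^{-1}$, and irreducibility is necessary at any time $h^{-\alpha}$ with $\alpha<1$. On $\T^2$ we allow energy curves with flat points and find the exact threshold $h^{-m/(m+1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

We ask which magnetic fields spread every high-frequency wave uniformly over the torus $\T^d=\R^d/\Z^d$, $d\ge2$, and how long this takes. A \emph{magnetic field} is a smooth closed $2$-form, which we view as an antisymmetric matrix $B(x)$. We assume that its flux $B_0=\int_{\T^d}B\,\dd x$ has entries in $2\pi\Z$. Then $B_{jl}=\partial_jA_l-\partial_lA_j$, where $A(x)=-\frac12B_0x+A^{\rm per}(x)$ and $A^{\rm per}$ is periodic. We consider the evolution
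\begin{equation}\label{e:P}
u_h(t)=e^{-itP/h}u_h^{(0)},\qquad P=\Op\big(H(\xi)+hR_h(x,\xi)\big),
\end{equation}
where $\Op$ is the magnetic Weyl quantization of Section~\ref{s:quant}. The main example is the magnetic Laplacian $\mathcal L^B=(-i\partial-A)^2$ with a smooth real potential $V$:
\begin{equation}\label{e:Lap}
P=h^2(\mathcal L^B+V)=\Op\big(|\xi-hA^{\rm per}|^2+h^2V\big).
\end{equation}

Our standing assumptions follow \cite{L}. The symbols $H$ and $R_h$ are real, all their derivatives are $O(\langle\xi\rangle^{n_0})$ for some $n_0>1$, and $H\ge c\langle\xi\rangle^{n_0}$ at infinity. Moreover $R_h=R+O(h)$ in this class. We fix $0<E_1<E_2$ such that $\nabla H\ne0$ on $\Omega=H^{-1}([E_1,E_2])$. Normalized initial data are \emph{admissible} if, for some $\eps_h\to0$,
\[
u_h^{(0)}=\mathbf 1_{[E_1-\eps_h,E_2+\eps_h]}(P)\,u_h^{(0)}+o(1).
\]
We say that $P$ \emph{equidistributes at the scale $\tau_h$} if, along every sequence $h\to0$ and for all admissible data,
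\[
\int_\R\int_{\T^d}\psi(t)a(x)\,|u_h(t\tau_h,x)|^2\,\dd x\,\dd t\longrightarrow\int_\R\psi\int_{\T^d}a,
\qquad \psi\in C_c^\infty(\R),\ a\in C^\infty(\T^d).
\]
For \eqref{e:Lap}, the Heisenberg scale $\tau_h=h^{-1}$ corresponds to $e^{-it(\mathcal L^B+V)}$ over bounded times.

For $d=2$, Lechaux \cite{L} proved equidistribution at all scales $\tau_h\gg h^{-1/2}$, assuming that the field pushes the momentum transversally across every resonance $k\cdot\nabla H=0$. For the Laplacian in dimension $d\ge3$ this never happens, because some $\xi\neq0$ is orthogonal to both $k$ and $B_0k$. Our first result shows that equidistribution can still hold, at a later time. We write $\phi''$ for the Hessian matrix.

\begin{theorem}[Magnetic Laplacian]\label{t:Lap}
Let $P$ be given by \eqref{e:Lap}, and suppose that
\begin{enumerate}
\item[(a)] the characteristic polynomial of $B_0/2\pi$ is irreducible over $\mathbb Q$;
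\item[(b)] $B=B_0+\phi''B_0+B_0\phi''$ for some $\phi\in C^\infty(\T^d,\R)$;
\item[(c)] the average of $\mathrm{Id}+\phi''$ over each closed geodesic is positive definite.
\end{enumerate}
Then $P$ equidistributes at the scale $\tau_h$ if and only if $\tau_h\gg h^{-1+1/d}$.
\end{theorem}

When $d=2$, (a) means that $B_0\neq0$. Then (b) reads $B=(1+\Delta\phi)B_0$ and always holds, and (c) is the condition of \cite{L,MR}. Fluxes satisfying (a) exist in every even dimension (Remark~\ref{r:example}). For $d\ge4$, condition (b) leaves one free coefficient per Fourier mode, whereas a general field has $d-1$. This restriction is unavoidable.

\begin{theorem}[Rigidity]\label{t:rigid}
Let $P$ be given by \eqref{e:Lap}, with an arbitrary field $B$.
\begin{enumerate}
\item If $P$ equidistributes at some scale $\tau_h=O(h^{-1})$, then (b) holds and $B_0$ is invertible. In particular $d$ is even.
\item If $P$ equidistributes at some scale $\tau_h=O(h^{-\alpha})$ with $\alpha<1$, then (a) holds too.
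\end{enumerate}
\end{theorem}

Near constant fields the two theorems give a classification. Below, $\widehat B_l$ are the Fourier coefficients of $B$ and $\|\cdot\|$ is the operator norm.

\begin{corollary}\label{c:class}
Suppose that $B_0$ is invertible and $\sum_{l\ne0}\|\widehat B_l\|<\|B_0^{-1}\|^{-1}$. For the operator \eqref{e:Lap}, the following are equivalent:
\begin{enumerate}
\item $P$ equidistributes at the scale $h^{-\alpha}$ for some $\alpha<1$;
\item $P$ equidistributes exactly at the scales $\tau_h\gg h^{-1+1/d}$;
\item (a) and (b) hold.
\end{enumerate}
If (a) holds, they are also equivalent to equidistribution at the Heisenberg scale.
\end{corollary}

\subsection{The semiclassical context}

The positive part of Theorem~\ref{t:Lap} comes from a theorem on the general operator \eqref{e:P}. For admissible data, after extraction,
\begin{equation}\label{e:nu}
\int_\R\psi(t)\langle\Op(a)u_h(t\tau_h),u_h(t\tau_h)\rangle\,\dd t\longrightarrow\int_\R\psi(t)\int a\,\dd\nu_t\,\dd t
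\end{equation}
for $a\in C_c^\infty(T^*\T^d)$, where the $\nu_t$ are probability measures on $\T^d\times\Omega$. We write $\lambda_t$ for the $\xi$-marginal of $\nu_t$, and $\lambda_0$ for the limiting momentum distribution of the initial data.

Set $e_l(x)=e^{2\pi il\cdot x}$. A \emph{lattice} will always be a primitive subgroup $\Lambda$ of $\Z^d$, and $\pi_\Lambda$ is the orthogonal projection onto its span. For a function $f$ of $x$, let $f_\Lambda=\sum_{l\in\Lambda}\widehat f_le_l$. We define
\[
X=(B_0\nabla H)\cdot\partial_\xi,\qquad Y_\Lambda=X-\partial_xR_\Lambda\cdot\partial_\xi,\qquad v_j=X^j\nabla H,\qquad y_j=\pi_\Lambda v_j .
\]
Up to a factor $h$, the field $X$ is the mean drift of the momentum, and $Y_\Lambda$ is its drift near the resonance $\{y_0=0\}$.

\begin{definition}
The \emph{escape condition of order $m\ge1$} holds if, for each $k\in\Z^d\setminus\{0\}$, there is a neighborhood $U$ of $\Omega$ on which the following properties hold.
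\begin{enumerate}
\item[(H1)] The functions $k\cdot v_0,\dots,k\cdot v_m$ have no common zero.
\item[(H2)] For every lattice $\Lambda\ne\Z^d$ containing $k$ and every $j<m$,
\[
Y_\Lambda y_j=M_jy_{j+1}+\sum_{i\le j}C_{ji}y_i,\qquad\text{where } M_jw\cdot w\ge c|w|^2\text{ for all }w\in\R^d.
\]
\item[(H3)] If such a lattice has rank at least $2$, then $R_\Lambda-\widehat R_0=c_0\cdot y_0+c_1\cdot y_1$.
\end{enumerate}
The matrices $M_j,C_{ji}$ and the vectors $c_0,c_1$ are smooth on $\T^d\times U$ and bounded with all their derivatives. These bounds and the constant $c>0$ are independent of $\Lambda$.
\end{definition}

For $0<\delta\le1$, put
\begin{equation}\label{e:N}
N_\Lambda(\xi)=\Big(\sum_{j=0}^m\delta^{2j}|y_j(\xi)|^2\Big)^{1/2}.
\end{equation}
One more property is used to reach the critical exponent. It holds whenever $d=2$, and for the Laplacian under (a).
\begin{enumerate}
\item[(H4)] For each $k\ne0$ there are lattices $k\in\Lambda_1\subset\dots\subset\Lambda_d$, with $\Lambda_r$ of rank $r$, such that $N_{\Lambda_1}N_{\Lambda_r}\ge c\,\delta^{m-1}N_{\Lambda_{r-1}}$ on $U$ for $2\le r\le d$ and $0<\delta\le1$.
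\end{enumerate}

\begin{theorem}\label{t:main}
Let $d\ge2$ and assume the escape condition of order $m$. Suppose either that $\tau_h\ge h^{-\frac m{m+1}-\eps}$ for some $\eps>0$, or that (H4) holds and $\tau_h\gg h^{-\frac m{m+1}}$. Then, for almost every $t$,
\[
\nu_t=\dd x\otimes\lambda_t .
\]
Moreover, if $\Upsilon^t$ denotes the flow of $X$, the following holds for almost every $t$.
\begin{enumerate}
\item[(i)] If $\tau_h\ll h^{-1}$, then $\lambda_t=\lambda_0$.
\item[(ii)] If $\tau_h=h^{-1}$, then $\lambda_t=\Upsilon^t_*\lambda_0$.
\item[(iii)] If $\tau_h\gg h^{-1}$, then $\lambda_t$ is $\Upsilon$-invariant and $H_*\lambda_t=H_*\lambda_0$. If $d=2$ and the energy curves are connected, then $\lambda_t=\int\mu_E\,(H_*\lambda_0)(\dd E)$, where $\mu_E$ is the invariant probability measure on $\{H=E\}$.
\end{enumerate}
\end{theorem}

To compare with \cite{L}, let $d=2$ and let $\mathfrak e$ be a unit vector in the direction of a rank-one lattice $\Lambda$. Set
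\[
F_\Lambda=\mathfrak e\cdot(B_0\nabla H-\partial_xR_\Lambda).
\]
On the resonant set $\{\mathfrak e\cdot\nabla H=0\}$, the coefficient $G_{\widehat B_0,\Lambda}$ of \cite{L} equals $-(H''\mathfrak e\cdot\mathfrak e)F_\Lambda$. Thus \cite[Theorem~1.3]{L} assumes that neither the force $F_\Lambda$ nor the curvature of the energy curve vanishes there. We only need the curvature to vanish to finite order.

\begin{theorem}[Dimension two]\label{t:2d}
Let $d=2$ and $B_0\ne0$. Suppose that $F_\Lambda\neq0$ on $\T^2\times(\Omega\cap\{\mathfrak e\cdot\nabla H=0\})$ for each rank-one lattice $\Lambda$. Let $m$ be the largest order of vanishing of the functions $k\cdot\nabla H$, $k\in\Z^2\setminus\{0\}$, along the energy curves in $\Omega$, and suppose that $m<\infty$. Then $P$ equidistributes at the scale $\tau_h$ if and only if $\tau_h\gg h^{-m/(m+1)}$. In that case all the conclusions of Theorem~\ref{t:main} hold.
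\end{theorem}

The sufficiency part for $m=1$ is \cite[Theorem~1.3]{L}. For $H=\xi_1^4+\xi_2^4$ and $\partial_xR$ small, the threshold is $h^{-3/4}$.

\begin{corollary}[Eigenfunctions]\label{c:eig}
Assume (a), (b) and (c). If $\|u_\lambda\|=1$ and $(\mathcal L^B+V-\lambda^2)u_\lambda=o(\lambda^{1/d})$ as $\lambda\to\infty$, then $|u_\lambda|^2\dd x\rightharpoonup\dd x$. This is false with $O(\lambda^{1/d})$ in place of $o(\lambda^{1/d})$.
\end{corollary}

In particular, every even-dimensional torus $\T^d$ carries nonconstant fields for which all high-energy eigenfunctions equidistribute in position.

Several questions are not settled here. We do not prove that (c) is necessary, so Corollary~\ref{c:class} does not cover large fields. We do not treat the Heisenberg scale for invertible reducible fluxes when (b) holds, or the scales $\tau_h\gg h^{-1}$ when (a) or (b) fails. We do not know whether the loss $\eps$ is needed without (H4).

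\subsection{Relation to previous works}

\subsubsection*{Magnetic fields on the torus}
The closest work is \cite{L}, whose framework we use and whose argument for (i)--(iii) we follow. It builds on Morin and Rivi\`ere \cite{MR}, who proved quantum unique ergodicity for magnetic Laplacians on $\T^2$. The positive part of Corollary~\ref{c:eig} for $d=2$ is theirs. For zero flux on $\T^2$, Le Balc'h, Niu and Sun \cite{LNS} constructed quasimodes concentrating at nondegenerate zeros of the averaged field. These three papers are two-dimensional. Rational invariant subspaces are a known obstruction to equidistribution for quantized toral automorphisms \cite{K}, and condition (a) plays a similar role here.

\subsubsection*{Long-time dynamics of integrable systems}
The analysis of semiclassical measures near resonances, with an induction on the rank of the resonant lattice, is due to Maci\`a \cite{M}, Anantharaman--Maci\`a \cite{AM} and Anantharaman--Fermanian-Kammerer--Maci\`a \cite{AFM}. Strong perturbations on $\T^2$ are treated in \cite{MaR}. Passing between quasimodes and time averages is classical in control theory \cite{BZ}. Our selection of resonant lattices is a simple form of Nekhoroshev's construction \cite{Nek}; see \cite{BLM,LNS} for related quantum normal forms.

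\subsubsection*{Passage through resonances}
In classical averaging theory, transversal crossing of resonances is a condition of Arnold \cite{A}, and its failure leads to capture into resonance \cite{N14}. Our proof of capture uses the classical idea of estimating errors on average over initial data \cite{N76}. The multipliers in our escape estimate are modeled on those of hypocoercivity \cite{V}.

\subsection{Strategy of the proof}

\noindent\textbf{Escape from the deepest resonance.}
We suppose that a quasimode of width $h/\tau$ has a nonzero $k$-th Fourier coefficient in the limit, and that the perturbation has been reduced to $R_\Lambda$. With $\delta=h\tau$, the quantity $N_\Lambda$ varies by a bounded factor during a time $\tau$. By (H2), most of the mass lies where $|y_0|$ is comparable to $N_\Lambda$.

\medskip\noindent\textbf{Descent on the rank.}
In that region the remaining resonances span a lattice $\Lambda'$ of smaller rank. A unitary conjugation replaces $R_\Lambda$ by $R_{\Lambda'}$. By (H3), the error has size $\tau^{-2}$, so it moves the momentum by only $1/\tau$ during a time $\tau$. This is harmless when $N_\Lambda\gtrsim\delta^m\gg1/\tau$, that is, when $\tau\gg h^{-m/(m+1)}$. After at most $d$ steps the mode $k$ is nonresonant, which is a contradiction.

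\medskip\noindent\textbf{Obstructions.}
If (b) fails, the force along some resonance changes sign. This creates a potential well, which traps mass for a time $c/h$.

\subsection{Structure of the paper}
Section~\ref{s:quant} recalls the calculus, and Section~\ref{s:meas} reduces the problem to quasimodes. Section~\ref{s:multi} contains the local estimates, and Section~\ref{s:equi} proves the positive results. Section~\ref{s:obs} proves that the thresholds are optimal, and establishes Theorem~\ref{t:rigid} and the corollaries.

\section{Magnetic fields and quantization}\label{s:quant}

We write $f\succ g$, or $g\prec f$, if $f\ge h^{-\kappa}g$ for some fixed $\kappa>0$ and all small $h$. A quantity is \emph{negligible} if it is $O(h^\infty)$. We fix an even $\theta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$, and set $\Theta(t)=(1-\theta(t))/t$.

The space $L^2(\T^d,L)$ consists of the $u\in L^2_{\rm loc}(\R^d)$ such that $u(x+n)=e^{\frac i2n\cdot B_0x}u(x)$ for each canonical basis vector $n$. The same relation then holds up to a sign for all $n\in\Z^d$. For $a$ periodic in $x$, $\Op(a)$ is the usual semiclassical Weyl quantization of $a(x,\xi+\frac h2B_0x)$, acting on this space. For $d=2$ it is the quantization of \cite{L,MR}.

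For $h\prec\rho\lesssim1$, let $\Sy_\rho$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\rho^{-|\beta|}$, uniformly in $h$. After rescaling $\xi$, this is the standard calculus with parameter $h/\rho$. We use the following facts; see \cite[Chapters~4 and~14]{Z}.

\begin{enumerate}
\item[(Q1)] Products have the Moyal expansion associated with the constant-coefficient Poisson bracket
\begin{equation}\label{e:bracket}
\{p,a\}=\partial_\xi p\cdot(\partial_x-hB_0\partial_\xi)a-\partial_xp\cdot\partial_\xi a .
\end{equation}
The symbol of $\frac ih[\Op(p),\Op(a)]$ is asymptotic to $\{p,a\}+\sum_{n\ge3\ {\rm odd}}c_nh^{n-1}\{p,a\}_n$, where $\{\cdot,\cdot\}_n$ is the $n$-th power of the bidifferential operator \eqref{e:bracket}. Up to negligible terms, a product is supported in the intersection of the supports, and depends only on the derivatives of the factors there.
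\item[(Q2)] For $a\in\Sy_\rho$, $\|\Op(a)\|\le\sup|a|+o(1)$. If $a\ge0$, then $\Op(a)\ge-o(1)$.
\item[(Q3)] For small $h$, $P$ is self-adjoint, and $f(P)=\Op(f\circ H)+O(h)$ for $f\in C_c^\infty(\R)$.
\item[(Q4)] The trace norm satisfies $\|\Op(a)\|_{\tr}\le Ch^{-d}\sum_{|\alpha|+|\beta|\le C}\|\partial_x^\alpha(h\partial_\xi)^\beta a\|_{L^1}$. If $a\in\Sy_\rho$ is supported in a fixed compact set, then $\tr\Op(a)=(2\pi h)^{-d}\int a+O(h^\infty)$.
\end{enumerate}

Here is how these bounds pass to the twisted torus. The operator on $L^2(\R^d)$ is the Floquet direct integral of the operators $\Op(a(x,\xi+h\alpha))$, whose matrix elements between smooth sections are continuous in $\alpha$. Thus norm bounds and lower bounds hold on each fiber. For (Q4), cut $\xi$-space smoothly into cubes of side $h$ and move each cube to the origin by conjugating with some $e_n$. Each piece then has a smooth kernel, bounded by finitely many derivatives of the rescaled symbol. In the periodized kernel on the diagonal, the nonzero lattice translates are negligible by integration by parts in $\xi$.

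\section{Time-dependent semiclassical measures and quasimodes}\label{s:meas}

The existence and positivity of the limits \eqref{e:nu} follow from (Q2). By (Q3) and the conservation of $f(P)$, they are probability measures on $\T^d\times\Omega$, and $H_*\lambda_t=H_*\lambda_0$ for almost every $t$.

\begin{lemma}\label{l:quasi}
Let $k\ne0$ and let $U$ be a neighborhood of $\Omega$. Suppose that
\begin{equation}\label{e:goal}
\langle e_k\Op(\chi)u,\Op(\chi)u\rangle\to0
\end{equation}
for every real $\chi\in C_c^\infty(U)$ and every sequence of unit vectors with $(P-E_h)u=O(h/\tau_h)$, $E_h\in\R$. Then the $k$-th Fourier coefficient of $\nu_t$ vanishes for almost every $t$.
\end{lemma}

\begin{proof}
Let $T=\Op(\chi)e_k\Op(\chi)=\Op(e_k\chi^2)+O(h)$. The norm of an operator is at most twice its numerical radius. Hence, for each $M$, $\|\mathbf 1_I(P)T\mathbf 1_I(P)\|\to0$ uniformly over intervals $I$ of length at most $Mh/\tau_h$.

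Let $\psi\in L^1(\R)$ have compactly supported Fourier transform. Decompose
\[
\int\psi(t)e^{it\tau_hP/h}\,T\,e^{-it\tau_hP/h}\,\dd t
\]
into blocks according to consecutive spectral intervals of length $h/\tau_h$. Only a bounded number of diagonals are nonzero, and their blocks are uniformly $o(1)$. So this operator tends to zero in norm. Such $\psi$ are dense in $L^1$, and the squares $\chi^2$ span $C_c^\infty(U)$.
\end{proof}

\begin{lemma}\label{l:mom}
If $\nu_t=\dd x\otimes\lambda_t$ for almost every $t$ and $B_0\ne0$, then (i)--(iii) of Theorem~\ref{t:main} hold.
\end{lemma}

\begin{proof}
For $b\in C_c^\infty(\R^d)$, let $f_h(t)=\langle\Op(b)u_h(t\tau_h),u_h(t\tau_h)\rangle$. By (Q1),
\[
(h\tau_h)^{-1}f_h'(t)=\big\langle\Op(Xb-\partial_xR\cdot\partial_\xi b)u_h(t\tau_h),u_h(t\tau_h)\big\rangle+O(h).
\]
Thus $|f_h'|\le Ch\tau_h$, which gives (i). Since $\partial_xR$ has mean zero, the right side converges weakly to $\int Xb\,\dd\lambda_t$. If $h\tau_h=1$, the $f_h$ are uniformly Lipschitz, and $\lambda_t$ solves the transport equation of $X$ with initial value $\lambda_0$. This gives (ii). If $h\tau_h\to\infty$, we get $\int Xb\,\dd\lambda_t=0$. Finally, a nonvanishing vector field on a circle has a unique invariant probability measure.
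\end{proof}

\section{A multiscale procedure to analyze resonances}\label{s:multi}

We assume the escape condition of order $m$ and fix $k\neq0$. We take $U$ bounded, with $\nabla H\ne0$ on $\overline U$. Then (H2) and (H3) hold automatically for $\Lambda=\Z^d$, since $y_0=\nabla H$ does not vanish. All test symbols will be supported in $U$. We therefore multiply $H$ and $R_h$ by a cutoff equal to $1$ near $\overline U$, so that they belong to $\Sy_1$.

The lattice $\Lambda\ni k$ and all parameters may depend on $h$, but constants do not. We pass to subsequences freely, and we omit negligible terms from operator identities.

\subsection{Slow symbols and a normal form}

Let $1\le\tau\prec h^{-1}$ and $\delta=h\tau$. Write $N_k$ for the function \eqref{e:N} of the rank-one lattice containing $k$. By (H1), on compact subsets of $U$,
\begin{equation}\label{e:lower}
\delta^m\lesssim N_k\le N_\Lambda\lesssim1 .
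\end{equation}
Given $\rho$ with $\delta^m\lesssim\rho\lesssim1$, we use the variables
\[
z_j=\delta^jy_j/\rho,\qquad z=(z_0,\dots,z_m),\qquad |z|=N_\Lambda/\rho .
\]
For $0<\sigma\le1$, let $\Sigma_\sigma$ be the class of symbols $f(x,\xi,z(\xi))$ with $|\partial_{x,\xi}^\alpha\partial_z^\beta f|\le C_{\alpha\beta}\sigma^{-|\beta|}$, where $f$ is supported in a fixed compact subset of $\T^d\times U\times\R^{d(m+1)}$. Then $\Sigma_\sigma\subset\Sy_{\sigma\rho}$.

Sets denoted by $Z$ always lie in a fixed compact subset of $U$, and $\chi_U\in C_c^\infty(U;[0,1])$ equals $1$ near that subset. If $|z|$ is bounded on $Z$, then $\widetilde\chi=\chi_U(\xi)\theta(|z|/C)\in\Sigma_1$ denotes a cutoff equal to $1$ near $Z$.

By (H2),
\begin{equation}\label{e:chain}
\delta Y_\Lambda z_j=M_jz_{j+1}+\sum_{i\le j}\delta^{j+1-i}C_{ji}z_i\quad(j<m),\qquad
\delta Y_\Lambda z_m=\frac{\delta^{m+1}}\rho\,Y_\Lambda y_m .
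\end{equation}
These identities and their Fourier coefficients in $x$ show that, for $a\in\Sigma_\sigma$ and $l\in\Lambda\setminus\{0\}$,
\begin{equation}\label{e:slow}
hY_\Lambda a\in(\sigma\tau)^{-1}\Sigma_\sigma,\qquad h\widehat R_l\,l\cdot\partial_\xi a\in O(|l|^{-\infty})(\sigma\tau)^{-1}\Sigma_\sigma .
\end{equation}
We work with operators
\begin{equation}\label{e:Q}
Q=\Op(H+hR_\Lambda+W),\qquad W\in\tau^{-2}\Sy_{\rho_0}\text{ real},
\end{equation}
and put $\rho'=\min(\rho_0,\sigma\rho)$. The operator $P$ has this form, with $\Lambda=\Z^d$ and $\rho_0=1$.

\begin{lemma}[Commutators]\label{l:comm}
If $a\in\Sigma_\sigma$ and $\tau\rho'\gtrsim1$, then
\[
\frac ih[Q,\Op(a)]=\Op\big(\nabla H\cdot\partial_xa+hY_\Lambda a+b\big),\qquad b\in\frac1{\sigma\tau}\Big(\delta+\frac1{\tau\rho'}\Big)\Sy_{\rho'},
\]
with $\supp b\subset\supp a$.
\end{lemma}

\begin{proof}
All estimates are in $\Sy_{\rho'}$. The operator $h\partial_\xi$ gains a factor $h/\rho'\lesssim\delta\prec1$, so only finitely many terms of (Q1) need attention. The contribution of $W$ is $O(\tau^{-2}/\rho')$. That of $H$ is $\nabla H\cdot\partial_xa+hXa+O(h^2)$.

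For $hR_\Lambda$, each term in which a $\xi$-derivative falls on $R_\Lambda$ is $O(h)=O(\delta/\tau)$. The other terms are constant multiples of
\[
\sum_{l\in\Lambda}e_l\widehat R_l\,(hl\cdot\partial_\xi)^na,\qquad n\text{ odd}.
\]
The term $n=1$ completes $hXa$ to $hY_\Lambda a$. For $n\ge3$, moving $\widehat R_l$ to the right of $n-1$ of the derivatives costs $O(h)$. By \eqref{e:slow}, what remains is $O(\delta^{n-1}/(\sigma\tau))$.
\end{proof}

Let $\Lambda'\subset\Lambda$ be a lattice. We call $Z$ \emph{$\sigma$-nonresonant modulo $\Lambda'$} if $|z|$ is bounded on $Z$ and, for some $K\succ1$,
\begin{equation}\label{e:NR}
|l\cdot z_0|\ge\sigma\quad\text{on }Z,\qquad\text{for all }l\in\Lambda\setminus\Lambda'\text{ with }|l|\le K .
\end{equation}

\begin{remark}\label{r:flag}
Suppose that $\Lambda'\subset\Lambda$ are independent of $h$ and that their ranks differ by one. If $|z|\lesssim1$, $|z_0|\gtrsim1$ and $|\pi_{\Lambda'}z_0|\lesssim\eta\prec1$ on $Z$, then \eqref{e:NR} holds with $K=\eta^{-1/2}$ and a constant $\sigma$. Indeed, the component orthogonal to $\Lambda'$ of any $l\in\Lambda\setminus\Lambda'$ lies on a fixed line and has length bounded below.
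\end{remark}

\begin{lemma}[Normal form]\label{l:NF}
Let $\Lambda$ have rank at least $2$, and let $Z$ be $\sigma$-nonresonant modulo $\Lambda'$. Put $\tau'=\sigma\tau$ and suppose that $\tau'\rho'\succ1$. Then there is a unitary operator $\cU$ such that
\[
\cU Q\,\cU^*=Q'+\Op(\mathsf r),\qquad Q'=\Op(H+hR_{\Lambda'}+W'),
\]
where $W'\in\tau'^{-2}\Sy_{\rho'}$ is real, and $\mathsf r\in\Sy_{\rho'}$ is negligible on $\T^d\times Z$ together with all its derivatives. For each $a\in\Sy_{\rho'}$ one has
\begin{equation}\label{e:conj}
\cU\Op(a)\cU^*=\Op(a'),\qquad a'-a\in(\tau'\rho')^{-1}\Sy_{\rho'},\qquad\supp a'\subset\supp a .
\end{equation}
\end{lemma}

\begin{proof}
Define the real symbols
\[
s=\frac{h\widetilde\chi}{2\pi i\,\sigma\rho}\sum_{l\in\Lambda\setminus\Lambda'}\widehat R_le_l\,\Theta\Big(\frac{l\cdot z_0}\sigma\Big),\qquad
g=\nabla H\cdot\partial_xs=h\widetilde\chi\sum_{l\in\Lambda\setminus\Lambda'}\widehat R_le_l\Big(1-\theta\Big(\frac{l\cdot z_0}\sigma\Big)\Big).
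\]
By (H3), $h\widehat R_l=(\rho/\tau)(\delta\,\widehat c_{0,l}\cdot z_0+\widehat c_{1,l}\cdot z_1)$, with rapidly decreasing coefficients. Hence
\[
s\in\tau'^{-1}\Sigma_\sigma,\qquad g\in(\rho/\tau)\Sigma_\sigma .
\]
Set $\cU=e^{i\Op(s)/h}$ and $\ad=\frac ih[\Op(s),\cdot\,]$. On symbols, $\ad$ maps $\Sy_{\rho'}$ to $(\tau'\rho')^{-1}\Sy_{\rho'}$ and does not increase supports. The gain is a power of $h$, and the Taylor remainders are bounded in norm by unitarity. So conjugation by $\cU$ is given by the asymptotic series $\sum\ad^n/n!$. This proves \eqref{e:conj}.

By Lemma~\ref{l:comm}, $\ad Q=\Op(-g+W_1)$ with $W_1\in\tau'^{-2}\Sy_{\rho'}$. Since $s$ and $g$ both vary on the scale $\sigma\rho$, the symbol of $\ad\Op(g)$ lies in
\[
\frac1{\tau'}\cdot\frac\rho\tau\cdot\frac1{\sigma\rho}\,\Sy_{\sigma\rho}=\tau'^{-2}\Sy_{\sigma\rho}.
\]
All further terms are smaller. The lemma follows with $\mathsf r=h(R_\Lambda-R_{\Lambda'})-g$. On $Z$, the modes $|l|\le K$ of $\mathsf r$ vanish to infinite order by \eqref{e:NR}. The others are negligible because $R$ is smooth.
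\end{proof}

For $\Lambda=\Z^d$ and $\rho=1$, these two lemmas use only the standing assumptions, with any choice of $m\geq1$.

\subsection{Localization and escape}

\begin{definition}
Let $\tau\rho_0\to\infty$. A sequence of unit vectors $u$ is a \emph{biased quasimode of type $(\Lambda,\tau,\rho_0,Z)$} if
\begin{enumerate}
\item[(B1)] $(Q-E_h)u=O(h/\tau)$, with $Q$ as in \eqref{e:Q} and $E_h\in\R$;
\item[(B2)] $u=\Op(a)v+O(h^\infty)$, with $a\in\Sy_{\rho_0}$ supported in $\T^d\times Z$ and $\|v\|\le h^{-C}$;
\item[(B3)] $\liminf|\langle e_ku,u\rangle|>0$.
\end{enumerate}
\end{definition}

By (Q1), a symbol that is negligible on $\T^d\times Z$, with its derivatives, acts negligibly on $u$. Applying $\Op(\chi)$, with $\chi(\xi)\in\Sy_{\rho_1}$, preserves (B2) with the set $Z\cap\supp\chi$ and the scale $\min(\rho_0,\rho_1)$. By \eqref{e:conj}, applying $\cU$ preserves (B3), and it preserves (B2) with the same set and the scale $\rho'$.

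\begin{lemma}[Selection]\label{l:select}
Let $u$ be a biased quasimode of type $(\Lambda,\tau,\rho_0,Z)$. Let $\chi_n(\xi)$ be $O(h^{-C})$ real functions, with supports of bounded overlap, such that $\sum\chi_n^2=1$ on $Z$. Suppose that they lie uniformly in the classes $\Sigma_\sigma$ defined by scales $\rho_n$, with $\sigma\rho_n\tau\ge1$. Then one of the vectors $u_n=\Op(\chi_n)u$ satisfies
\[
\|u_n\|\ge h^{C'},\qquad\|(Q-E_h)u_n\|\lesssim\frac h{\sigma\tau}\|u_n\|,\qquad|\langle e_ku_n,u_n\rangle|\gtrsim\|u_n\|^2 .
\]
\end{lemma}

\begin{proof}
The sums $\chi=\sum\pm\chi_n$ are bounded in $\Sy_{1/\tau}$. By Lemma~\ref{l:comm} and the bounded overlap, $[Q,\Op(\chi)]=O(h/(\sigma\tau))$, uniformly in the signs. Averaging over the signs and using (Q1), we get
\[
\sum\|u_n\|^2=1+o(1),\qquad\sum\langle e_ku_n,u_n\rangle=\langle e_ku,u\rangle+o(1),\qquad\sum\|(Q-E_h)u_n\|^2\lesssim\frac{h^2}{\sigma^2\tau^2}.
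\]
For large $C'$, the pieces with $\|u_n\|<h^{C'}$ have total squared norm $o(1)$. Those with $\|(Q-E_h)u_n\|>M\frac h{\sigma\tau}\|u_n\|$ have total squared norm $O(M^{-2})$. For a large constant $M$, the other pieces therefore account for at least half of $|\langle e_ku,u\rangle|$. One of them satisfies the third inequality.
\end{proof}

\begin{lemma}[Escape]\label{l:escape}
Suppose that there is a biased quasimode of type $(\Lambda,\tau,\rho_0,Z)$ and that $\tau\inf_ZN_\Lambda\to\infty$. Then there are $\rho\ge\frac12\inf_ZN_\Lambda$, a constant $c>0$, and a biased quasimode of type
\[
\big(\Lambda,\ \tau,\ \min(\rho_0,\rho),\ Z\cap\{\tfrac12\le|z|\le2,\ |z_0|\ge c\}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:select} with $\sigma=1$ to a dyadic partition $\chi_U(\xi)\varphi(2^nN_\Lambda)$, where $\supp\varphi\subset[\frac12,2]$, keeping only the pieces that meet $Z$. This selects $\rho=2^{-n}$. We may now assume that $\frac12\le|z|\le2$ on $Z$. After extraction, there is a probability measure $\mu$ on this shell such that
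\[
\langle\Op(\widetilde\chi f(z))u,u\rangle\to\int f\,\dd\mu
\]
for every smooth $f$. We claim that $\mu\{z_0=0\}=0$.

Fix $j<m$ and $\eps>0$. Write $z'=(z_0,\dots,z_j)$ and set
\[
f_\eps(z)=\theta(|z'|/\eps)\,z_j\cdot z_{j+1}.
\]
Since $|\widetilde\chi f_\eps|\le C\eps$, (B1) and (Q2) give
\[
\Big|\Big\langle\frac{i\tau}h[Q,\Op(\widetilde\chi f_\eps)]u,u\Big\rangle\Big|\le C\eps+o(1).
\]
By Lemma~\ref{l:comm} and (B2), this expectation equals $\langle\Op(\widetilde\chi\,\delta Y_\Lambda f_\eps)u,u\rangle+o(1)$. Let $\theta_1\in C_c^\infty((\frac14,2);[0,1])$ equal $1$ on $[\frac12,1]$. By \eqref{e:chain}, on $\supp\widetilde\chi$,
\[
\delta Y_\Lambda f_\eps\ge c\,\theta(|z'|/\eps)|z_{j+1}|^2-C\theta_1(|z'|/\eps)-C\eps-C\delta,
\]
with constants independent of $\eps$. Using (Q2) and letting $h\to0$, we obtain
\[
c\int_{\{z'=0\}}|z_{j+1}|^2\,\dd\mu\le C\mu\{\eps/4\le|z'|\le2\eps\}+C\eps .
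\]
The right side tends to $0$ with $\eps$. Taking $j=0,\dots,m-1$ in turn, we see that $z=0$ at $\mu$-almost every point of $\{z_0=0\}$. Since $|z|\ge\frac12$ on $\supp\mu$, the claim follows.

For a small constant $c$, the vector $\Op\big(\widetilde\chi\,(1-\theta(|z_0|/2c))\big)u$ is therefore close enough to $u$ to satisfy (B3). It satisfies (B1) by Lemma~\ref{l:comm}. After normalization it has the required type.
\end{proof}

\begin{lemma}[Nonresonant modes]\label{l:nonres}
Let $u$ be a unit vector satisfying (B2) with $Z\subset\{|z|\le2,\ |k\cdot z_0|\ge\sigma\}$, and suppose that $(Q-E_h)u=O(h/(\sigma\tau))$. If $\tau\rho_0\ge1$ and $\sigma^2\rho\tau\to\infty$, then $\langle e_ku,u\rangle\to0$.
\end{lemma}

\begin{proof}
The symbol $a=\widetilde\chi e_k\Theta(k\cdot z_0/\sigma)$ belongs to $\Sigma_\sigma$, and $\nabla H\cdot\partial_xa=2\pi i\sigma\rho\,e_k$ on $Z$. Taking the expectation of the identity in Lemma~\ref{l:comm} gives $\sigma\rho\,|\langle e_ku,u\rangle|\lesssim(\sigma\tau)^{-1}$.
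\end{proof}

\section{Equidistribution of configuration-space limits}\label{s:equi}

\subsection{Above the critical exponent}

\begin{proposition}\label{p:descent}
There is no biased quasimode of type $(\Lambda,\tau,\rho_0,Z)$ with $\tau\rho_0\succ1$ and $\tau\inf_ZN_k\succ1$.
\end{proposition}

\begin{proof}
Take a counterexample for which the rank $r$ of $\Lambda$ is constant and minimal. By Lemma~\ref{l:escape}, we may assume that $|z|\le2$ and $|z_0|\ge c$ on $Z$, with $\tau\rho\succ1$. Let $K=h^{-\eps}$ and $\sigma=K^{-d-1}$, where $\eps>0$ is so small that
\begin{equation}\label{e:room}
\sigma^{m+1}\tau\min\big(\rho_0,\rho,\inf_ZN_k\big)\succ1 .
\end{equation}
Apply Lemma~\ref{l:select} to $\widetilde\chi$ times a partition of the variable $z_0$ into pieces of diameter at most $\sigma$. We may then assume that $|z_0-\zeta|\le\sigma$ on $Z$, where $\zeta$ is one of the values of $z_0$ on $Z$. The width in (B1) is now $O(h/\tau')$, with $\tau'=\sigma\tau$.

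Let $\Lambda'\subset\Lambda$ be the smallest lattice containing
\[
\{l\in\Lambda:\ |l|\le K,\ |l\cdot\zeta|\le2K\sigma\}.
\]
Then \eqref{e:NR} holds. We claim that $\Lambda'$ has rank less than $r$. Otherwise this set contains a basis $l_1,\dots,l_r$ of the span of $\Lambda$. Its Gram determinant is at least $1$, so the vectors of the dual basis have length at most $K^{r-1}$. Since $\zeta$ lies in this span, $|\zeta|\le2rK^r\sigma\to0$. This contradicts $|\zeta|\ge c$.

If $k\notin\Lambda'$, Lemma~\ref{l:nonres} contradicts (B3). So $k\in\Lambda'$ and $r\ge2$. Lemma~\ref{l:NF} applies by \eqref{e:room}, and $\Op(\mathsf r)\cU u$ is negligible. Thus $\cU u$ is a biased quasimode of type $(\Lambda',\tau',\rho',Z)$. Replacing $\tau$ by $\tau'$ multiplies $N_k$ by a factor at least $\sigma^m$. By \eqref{e:room}, this quasimode is a counterexample of smaller rank.
\end{proof}

\subsection{At the critical exponent}

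Each step above shortens the time scale by a small power of $h$. Under (H4), this loss is only incurred in regions where $N_k$ is large enough to absorb it. Write $N_r=N_{\Lambda_r}$, so that $N_1=N_k$.

\begin{proposition}\label{p:end}
Assume (H4) and $\delta^m\tau\to\infty$. For $1\le r\le d$, there is no biased quasimode of type $(\Lambda_r,\tau,\rho_0,Z)$ with $\tau\rho_0\succ1$.
\end{proposition}

\begin{proof}
We use induction on $r$. By \eqref{e:lower} and Lemma~\ref{l:escape}, we may assume that $\frac12\le|z|\le2$ and $|z_0|\ge c$ on $Z$, with $\tau\rho\to\infty$ and with $\rho_0$ replaced by $\min(\rho_0,\rho)$. If $r=1$, then $|k\cdot z_0|\ge c$, and Lemma~\ref{l:nonres} with constant $\sigma$ gives a contradiction.

Let $r\ge2$. Since $N_1\le N_{r-1}$, (H4) gives $N_r\gtrsim\delta^{m-1}$. Hence $\rho\gtrsim\delta^{m-1}$ and $\tau\rho\gtrsim1/\delta\succ1$. Let $\eta=h^\eps$, with $\eps>0$ so small that $\eta^{m+2}\succ\delta$ and $\eta\tau\rho_0\succ1$. Choose smooth functions with $\varphi_{\rm in}^2+\varphi_{\rm out}^2=1$, such that $\varphi_{\rm in}=1$ on $[0,1]$ and $\varphi_{\rm out}=1$ on $[2,\infty)$. Set
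\[
\chi_{\rm in}=\chi_U\,\varphi_{\rm in}\Big(\frac{N_{r-1}}{\eta\rho}\Big),\qquad
\chi_{\rm out}=\widetilde\chi\,\varphi_{\rm out}\Big(\frac{N_{r-1}}{\eta\rho}\Big).
\]
Let $u_{\rm in}=\Op(\chi_{\rm in})u$ and $u_{\rm out}=\Op(\chi_{\rm out})u$. Then
\[
\langle e_ku,u\rangle=\langle e_ku_{\rm in},u_{\rm in}\rangle+\langle e_ku_{\rm out},u_{\rm out}\rangle+o(1).
\]

\noindent\textbf{The outer part.}
The ratio $N_{r-1}/\rho$ is the norm of a projection of $z$, so $\chi_{\rm out}\in\Sigma_\eta$. By Lemma~\ref{l:comm}, $(Q-E_h)u_{\rm out}=O(h/(\eta\tau))$. On $Z\cap\supp\chi_{\rm out}$, (H4) gives $N_1\gtrsim\eta\delta^{m-1}$. The corresponding function $N_1'$ for the time $\eta\tau$ therefore satisfies
\[
\eta\tau N_1'\gtrsim\eta^{m+2}\delta^{m-1}\tau\ge\eta^{m+2}/\delta\succ1 .
\]
Also $\eta\tau\min(\rho_0,\eta\rho)\succ1$. Proposition~\ref{p:descent} shows that $\langle e_ku_{\rm out},u_{\rm out}\rangle\to0$.

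\medskip\noindent\textbf{The inner part.}
On $Z'=Z\cap\supp\chi_{\rm in}$ we have $|\pi_{\Lambda_{r-1}}z_0|\le2\eta$. By Remark~\ref{r:flag}, Lemma~\ref{l:NF} applies to $Z'$ with $\Lambda'=\Lambda_{r-1}$ and a constant $\sigma$. Put $u'=\Op(\chi_{\rm in})\cU u$. Then
\[
(Q'-E_h)u'=[Q',\Op(\chi_{\rm in})]\cU u+\Op(\chi_{\rm in})\cU(Q-E_h)u-\Op(\chi_{\rm in})\Op(\mathsf r)\cU u .
\]
The symbol $\chi_{\rm in}$ lies in the class $\Sigma_1$ defined by the lattice $\Lambda_{r-1}$ and the scale $\eta\rho\gtrsim\delta^m$. So the first term is $O(h/\tau)$, by Lemma~\ref{l:comm} for $Q'$. The second is $O(h/\tau)$ by (B1). The third is negligible, by (B2) for $\cU u$ and because $\mathsf r$ is negligible on $Z'$.

By \eqref{e:conj}, $\langle e_ku',u'\rangle=\langle e_ku_{\rm in},u_{\rm in}\rangle+o(1)$. Thus $u'/\|u'\|$ is a biased quasimode of type $(\Lambda_{r-1},\tau,\min(\rho_0,\eta\rho),Z')$. This contradicts the induction hypothesis.
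\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\alpha\in(\frac m{m+1},1)$ and let $\tau=\min(\tau_h,h^{-\alpha})$. Suppose that \eqref{e:goal} fails for some $k$. We have $[P,\Op(\chi)]=O(h^2)$, and cutting off $P$ outside $\overline U$ changes $P\Op(\chi)$ negligibly. So $\Op(\chi)u$, once normalized, is a biased quasimode of type $(\Z^d,\tau,1,\supp\chi)$. By \eqref{e:lower},
\[
\tau N_k\gtrsim\delta^m\tau=h^m\tau^{m+1}.
\]
This contradicts Proposition~\ref{p:descent} under the first hypothesis on $\tau_h$, and Proposition~\ref{p:end} under the second. Lemma~\ref{l:quasi} now gives $\nu_t=\dd x\otimes\lambda_t$. Since $k\cdot\nabla H$ vanishes somewhere on each energy surface, (H1) forces $B_0\neq0$. Lemma~\ref{l:mom} completes the proof.
\end{proof}

\subsection{Application to dimension two}

We check the hypotheses of Theorem~\ref{t:main} in the setting of Theorem~\ref{t:2d}. The field $X$ is nonvanishing and tangent to the energy curves, so (H1) follows from the definition of $m$. Condition (H3) is empty, and (H4) holds because $N_{\Z^2}\ge|\nabla H|\gtrsim1$.

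For (H2), note that
\[
B_0\nabla H=(\mathfrak e\cdot B_0\nabla H)\mathfrak e+(\mathfrak e\cdot\nabla H)B_0\mathfrak e,
\]
and that $\partial_xR_\Lambda$ is parallel to $\mathfrak e$. Near $\Omega\cap\{\mathfrak e\cdot\nabla H=0\}$, the function $\beta=F_\Lambda/(\mathfrak e\cdot B_0\nabla H)$ is smooth and nonvanishing. It has mean $1$ in $x$, so it is positive. There we have
\[
Y_\Lambda=\beta X+(\mathfrak e\cdot\nabla H)X',
\]
with $X'=(1-\beta)B_0\mathfrak e\cdot\partial_\xi$. Where $\mathfrak e\cdot\nabla H\ne0$, an identity of the same form holds with $\beta=1$ and another smooth field $X'$. A partition of unity gives such an identity near $\Omega$, with $\beta>0$. Applying it to $y_j$ yields (H2), with $M_j=\beta\,\mathrm{Id}$. This proves the positive part of Theorem~\ref{t:2d}.

\subsection{Application to the magnetic Laplacian}\label{ss:Lap}

Assume (b). A gauge transformation does not change $|u_h|^2$, and after one we have $A^{\rm per}=\widehat A_0-B_0\nabla\phi$, with $\widehat A_0$ constant. Then
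\begin{equation}\label{e:RLap}
H=|\xi|^2,\qquad v_j=2(2B_0)^j\xi,\qquad R_\Lambda-\widehat R_0=-\tfrac12y_1\cdot\nabla\phi_\Lambda .
\end{equation}
This gives (H3). It also gives
\[
Y_\Lambda y_j=y_{j+1}+\pi_\Lambda(2B_0)^j\phi_\Lambda''\,y_1 ,
\]
which is the identity in (H2), with $M_0=\mathrm{Id}+\phi_\Lambda''$ and $M_j=\mathrm{Id}$ for $j\ge1$.

Condition (c) says that $M_0>0$ when $\Lambda$ has rank $d-1$. Averaging over translations extends this to smaller lattices. The lower bound is uniform in $\Lambda$. Indeed, any sequence of proper lattices has a subsequence whose indicator functions converge pointwise to that of a proper lattice, and then $\phi_\Lambda$ converges in $C^2$.

Now assume (a) and take $m=d-1$. For $k\ne0$, the vectors $k,B_0k,\dots,B_0^{d-1}k$ form a basis. So the functions $\omega_j=B_0^jk\cdot\xi$, $0\le j<d$, are linear coordinates, and (H1) follows. Let $\Lambda_r$ be the set of integer points in the span of $k,\dots,B_0^{r-1}k$. It has rank $r$ because $B_0/2\pi$ is an integer matrix. For this lattice $|y_i|\asymp\sum_{j=i}^{i+r-1}|B_0^jk\cdot\xi|$, and therefore
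\begin{equation}\label{e:Nr}
N_r\asymp\sum_{j=0}^{d-1}\delta^{\max(j-r+1,\,0)}|\omega_j| .
\end{equation}
On $U$ this gives $N_r\gtrsim\delta^{d-r}$ and $N_1\gtrsim\delta^{r-2}N_{r-1}$. The product of these inequalities is (H4). The positive part of Theorem~\ref{t:Lap} now follows from Theorem~\ref{t:main}.

\begin{remark}\label{r:example}
Let $d=2n$, let $J$ be the nilpotent Jordan block of size $n$, and put $T=\mathrm{Id}+3J$. Then
\[
B_0=2\pi\begin{pmatrix}0&T\\-T^{\mathsf t}&0\end{pmatrix}
\]
satisfies (a). Indeed, $TT^{\mathsf t}$ has determinant $1$, and $n-1$ of its eigenvalues are at least $4$. A nonconstant monic integer factor of its characteristic polynomial has constant term $\pm1$, so it must vanish at the remaining eigenvalue $\mu$. Thus $\mu$ has degree $n$, and the eigenvalue $i\sqrt\mu$ of $B_0/2\pi$ has degree $2n$.
\end{remark}

\section{Obstructions to equidistribution}\label{s:obs}

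\subsection{Optimality of the thresholds}

The part of $P$ that was cut off in Section~\ref{s:multi} commutes, up to negligible terms, with the operators whose symbols are compactly supported in $U$. It therefore commutes with the unitaries of Lemma~\ref{l:NF} in the same sense. So the hypothesis \eqref{e:persist} below may be checked after this cutoff.

\begin{lemma}\label{l:persist}
Let $1\le\tau\prec h^{-1}$ and $k\ne0$. Let $\chi(\xi)\in\Sy_{1/\tau}$ be supported in a fixed compact subset of $U$, with $0\le\chi\le1$ and $\chi(\xi_h)=1$ for some $\xi_h\to\xi_0\in\Omega$. Put $a=(1+\cos2\pi k\cdot x)\chi$. Suppose that a finite product $\cU$ of unitaries from Lemma~\ref{l:NF} satisfies
\begin{equation}\label{e:persist}
[\cU P\,\cU^*,\Op(a)]=O(h/\tau).
\end{equation}
Then $P$ does not equidistribute at any scale $O(\tau)$.
\end{lemma}

\begin{proof}
Let $w$ be a normalized wave packet centered at $(0,\xi_h)$, of spatial width $(h\tau)^{1/2}$. Then $\Op(b)w=b(0,\xi_h)w+o(1)$ for all $b\in\Sy_{1/\tau}$. By (Q3) and \eqref{e:conj}, the data $u_h^{(0)}=\cU^*w$ are admissible. By \eqref{e:persist},
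\[
\langle\Op(a)\cU u_h(t),\cU u_h(t)\rangle\ge2-C|t|/\tau-o(1).
\]
Since $a\le1+\cos2\pi k\cdot x$, (Q2) and \eqref{e:conj} give $\int\cos(2\pi k\cdot x)|u_h(t,x)|^2\dd x\ge\frac12$ for $|t|\le c\tau$ and small $h$. It remains to choose $\psi\ge0$ supported close to $0$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{t:Lap} and~\ref{t:2d}]
Let $\tau=h^{-m/(m+1)}$, so that $\delta^m=1/\tau$. If $\tau_h\gg\tau$ fails, then $\tau_h=O(\tau)$ along a subsequence. It is therefore enough to check the hypotheses of Lemma~\ref{l:persist}.

For Theorem~\ref{t:2d}, choose $k$ and $\xi_0\in\Omega$ with $k\cdot v_j(\xi_0)=0$ for all $j<m$. Take $\xi_h=\xi_0$ and $\chi=\chi_U\theta(N_1/(C\delta^m))$, with $C$ large.

For Theorem~\ref{t:Lap}, fix any $k\ne0$ and define $\xi_h$ by $\omega_j(\xi_h)=\gamma\delta^{d-1-j}$ for $0\le j<d$. Here $\gamma>0$ is chosen so that the limit of $\xi_h$ is an interior point of $\Omega$. With $C$ large, take
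\[
\chi=\prod_{j=0}^{d-1}\theta\big(C(\delta^{j+1-d}\omega_j-\gamma)\big).
\]

In both cases, for $2\le r\le d$, consider the variables $z$ defined by $\Lambda_r$ and $\rho=\delta^{d-r}$. On $\supp\chi$ they satisfy
\[
|z|\lesssim1,\qquad|z_0|\gtrsim1,\qquad|\pi_{\Lambda_{r-1}}z_0|\lesssim\delta .
\]
For the Laplacian this follows from \eqref{e:Nr} and $|\omega_j|\asymp\delta^{d-1-j}$. Also $\tau\rho\ge1/\delta\succ1$. By Remark~\ref{r:flag}, we can apply Lemma~\ref{l:NF} with constant $\sigma$ for $r=d,\dots,2$ in turn. By \eqref{e:conj}, the successive remainders stay negligible on $\supp\chi$. Up to these remainders, $\cU P\,\cU^*$ has the form \eqref{e:Q} with $\Lambda=\Lambda_1$ and $\rho_0=\delta^{d-2}$.

The symbol $a$ belongs to the class $\Sigma_1$ defined by $\Lambda_1$ and $\rho=1/\tau$, and $\nabla H\cdot\partial_xa\in\tau^{-1}\Sigma_1$. Lemma~\ref{l:comm} gives \eqref{e:persist}.
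\end{proof}

\subsection{Capture into resonance}

From now on $P$ is the operator \eqref{e:Lap} for an arbitrary field, so that $R=-2\xi\cdot A^{\rm per}$.

\begin{proposition}\label{p:capture}
Let $\Lambda=\Z k$ be a rank-one lattice and let $\xi_0\perp k$. If $x\mapsto k\cdot B_\Lambda(x)\xi_0$ takes both positive and negative values, then $P$ does not equidistribute at any scale $O(h^{-1})$.
\end{proposition}

\begin{proof}
Rescale $\xi_0$ so that $E_1<|\xi_0|^2<E_2$. We construct a trace class operator that is almost conserved for a time $c/h$.

\medskip\noindent\textbf{1. The well.}
Put $\vartheta=k\cdot x\in\R/\Z$, $\omega=2k\cdot\xi$ and $G(\vartheta,\xi)=Y_\Lambda\omega$. For $\xi\perp k$, a direct computation gives $G=4k\cdot B_\Lambda\xi$. Choose $\vartheta_1<\vartheta_2<\vartheta_1+1$ with $G(\vartheta_1,\xi_0)>0>G(\vartheta_2,\xi_0)$. On the arc $[\vartheta_1,\vartheta_2]$ define
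\[
\Phi(\vartheta,\xi)=-\int_{\vartheta_1}^\vartheta G(t,\xi)\,\dd t,\qquad\mathcal E=\frac{\omega^2}{2h}+\Phi .
\]
The minimum of $\Phi(\cdot,\xi_0)$ is strictly smaller than both endpoint values. Take nonnegative cutoffs $f$ and $\chi$, equal to $1$ at this minimum and at $\xi_0$ respectively, with small supports. Then $a=f(\mathcal E)\chi(\xi)$, extended by zero, belongs to $\Sy_{\sqrt h}$. It is supported where $\vartheta\in(\vartheta_1,\vartheta_2)$ and $|\omega|\lesssim\sqrt h$, and $\int a\asymp\sqrt h$. In $\{H+hR_\Lambda,\mathcal E\}$ the two terms $\pm\omega G$ cancel, so
\begin{equation}\label{e:well}
\{H+hR_\Lambda,a\}\in h\Sy_{\sqrt h}.
\end{equation}

\noindent\textbf{2. The other resonances.}
On a bounded set of momenta, define
\[
q_l=\langle l\cdot\xi/\sqrt h\rangle^{-1},\qquad q=\sum_{l\notin\Lambda}|l|^{-d-1}q_l .
\]
Then $\sqrt h\lesssim q\lesssim1$. For $l\notin\Lambda$, the projection of $l$ onto $k^\perp$ has length at least $1/|k|$. Hence $\int_{\supp a}q_l^2\lesssim h$ uniformly in $l$, and by Cauchy--Schwarz
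\begin{equation}\label{e:q}
\int_{\supp a}q^2\lesssim h .
\end{equation}
Let $\mathcal Q_j$ be the class of symbols whose derivatives $\partial_x^\alpha(\sqrt h\partial_\xi)^\beta$ are all $O(q^j)$. Then $\{\mathcal Q_i,\mathcal Q_j\}\subset h^{-1/2}\mathcal Q_{i+j}$. Set
\[
p=H+hR,\qquad g=h(R-R_\Lambda),\qquad s=\frac{\sqrt h}{4\pi i}\sum_{l\notin\Lambda}\widehat R_le_l\,\Theta\Big(\frac{l\cdot\xi}{\sqrt h}\Big).
\]
Since $\Theta^{(j)}(t)=O(\langle t\rangle^{-1-j})$, we have $s\in\sqrt h\mathcal Q_1$ and $\partial_\xi s\in\mathcal Q_2$. Also $2\xi\cdot\partial_xs-g\in h\mathcal Q_2$. It follows that
\begin{equation}\label{e:hom}
\{p,s\}-g\in h\mathcal Q_2,\qquad\{s,g\}\in h\mathcal Q_2 .
\end{equation}

Let $\mathsf L=\{p,\cdot\}$, $\mathsf G=\{g,\cdot\}$ and $\mathsf D=-\{s,\cdot\}$. Then $\mathsf D\mathcal Q_j\subset\mathcal Q_{j+1}$ and $\mathsf G\mathcal Q_j\subset\sqrt h\mathcal Q_j$. By \eqref{e:hom} and the Jacobi identity, both $[\mathsf L,\mathsf D]+\mathsf G$ and $[\mathsf D,\mathsf G]$ map $\mathcal Q_0$ to $\sqrt h\mathcal Q_2$. Starting from \eqref{e:well} and computing modulo $h\mathcal Q_0+\sqrt h\mathcal Q_2$, we find
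\[
\mathsf La\equiv\mathsf Ga,\qquad\mathsf{LD}a\equiv\mathsf{DG}a-\mathsf Ga,\qquad\mathsf{LD}^2a\equiv-\mathsf{DG}a-\mathsf{GD}a .
\]
Therefore $\widetilde a=a+\mathsf Da+\frac12\mathsf D^2a$ satisfies $\mathsf L\widetilde a\equiv\frac12[\mathsf D,\mathsf G]a\equiv0$.

All these symbols are supported in $\supp a$. By \eqref{e:q}, $\mathsf L\widetilde a$ and its scaled derivatives have $L^1$ norm $O(h^{3/2})$. Likewise $\|\widetilde a-a\|_{L^1}=O(h^{3/4})$. As $H$ is quadratic, the symbol of $\frac ih[P,\Op(\widetilde a)]$ differs from $\mathsf L\widetilde a$ by an element of $h^{3/2}\Sy_{\sqrt h}$ supported in $\supp a$, and by a remainder that is negligible in trace norm. By (Q4), the operator $\Gamma=\Op(\widetilde a)/\tr\Op(\widetilde a)$ satisfies
\begin{equation}\label{e:Gamma}
\tr\Gamma=1,\qquad\|\Gamma\|_{\tr}=O(1),\qquad\|[P,\Gamma]\|_{\tr}=O(h^2).
\end{equation}
Let $\Pi=\mathbf 1_{[E_1,E_2]}(P)$. Since $\supp\chi$ lies in the interior of $\Omega$, (Q3) gives $\|\Gamma-\Pi\Gamma\Pi\|_{\tr}\to0$.

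\medskip\noindent\textbf{3. Conclusion.}
Let $b(x)$ be smooth and real, with mean $1$, and vanish for $\vartheta\in[\vartheta_1,\vartheta_2]$. Then $\tr(b\Gamma)\to0$. Let $\psi\ge0$ have integral $1$ and support in $[0,\eps]$, and set
\[
T=\int\psi(t)e^{it\tau_hP/h}\,b\,e^{-it\tau_hP/h}\,\dd t .
\]
If $\tau_h=O(h^{-1})$, then \eqref{e:Gamma} gives $|\tr(T\Gamma)|\le C\eps+o(1)$. Equidistribution would imply $\|\Pi(T-1)\Pi\|\to0$, because $T$ is self-adjoint. This would give $\tr(T\Gamma)\to1$, which is impossible for small $\eps$.
\end{proof}

\subsection{Rigidity of the magnetic field}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Suppose that $P$ equidistributes at a scale $O(h^{-1})$.

\medskip\noindent\textbf{The form of the field.}
Let $\Lambda=\Z k$ be a rank-one lattice, and let $\xi$ be orthogonal to $k$ and $B_0k$. Then
\[
k\cdot B_\Lambda\xi=k\cdot\partial_x(\xi\cdot A^{\rm per}_\Lambda)
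\]
has mean zero. By Proposition~\ref{p:capture}, it vanishes identically. So, for each $l\ne0$, the Fourier coefficient $\widehat A_l$ of $A^{\rm per}$ lies in the complex span of the orthogonal vectors $l$ and $B_0l$. Write
\[
\widehat A_l=2\pi i\big(\widehat\gamma_l\,l-\widehat\phi_l\,B_0l\big),
\]
with $\widehat\phi_l=0$ if $B_0l=0$. Otherwise $|B_0l|\ge2\pi$, so these coefficients define smooth real functions $\gamma$ and $\phi$. Thus $A^{\rm per}=\widehat A_0+\nabla\gamma-B_0\nabla\phi$, which gives (b). We remove $\nabla\gamma$ by a gauge transformation.

\medskip\noindent\textbf{Invertibility.}
Suppose that $B_0n=0$ for some $n\in\Z^d\setminus\{0\}$. Then $n\cdot A$ is constant. The translations by $tn$ act on $L^2(\T^d,L)$ and are $2$-periodic in $t$, so $n\cdot\partial_x$ has a smooth normalized eigenfunction $f$. After multiplying by a function of $k\cdot x$ with $k\perp n$, we may assume that $f$ vanishes on an open set. Expanding the square gives
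\[
(\mathcal L^B+V)(e_{jn}f)=\mu_j\,e_{jn}f+O(1),\qquad\mu_j=4\pi^2j^2|n|^2+O(j),\quad\mu_j\in\R .
\]
Choose $j=j_h$ so that $h^2\mu_j$ converges to a point of $(E_1,E_2)$. These data are admissible. For times up to $\eps/h$, the solution stays within $C\eps$ of the initial datum, up to a phase. This contradicts equidistribution, and part~1 is proved.

\medskip\noindent\textbf{Irreducibility.}
Suppose that (a) fails. Then some lattice $\Lambda\ne\{0\},\Z^d$ has a $B_0$-invariant span, and $\pi_\Lambda$ commutes with $B_0$. Fix $k\in\Lambda\setminus\{0\}$. The projection of $\Z^d$ onto $\Lambda^\perp$ is discrete. Hence almost every $\xi_0\in\Lambda^\perp\cap\Omega$ satisfies $|l\cdot\xi_0|\ge c|l|^{-d}$ for some $c>0$ and all $l\notin\Lambda$. Fix such a point. Let $\sigma=h^\eps$ with $0<\eps<\frac14$, and set
\[
\tau=\sigma^2/h,\qquad\chi=\theta(|\xi-\xi_0|/\sigma)\,\theta(\tau|\pi_\Lambda\xi|).
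\]
For the lattice $\Z^d$ and $\rho=1$, the set $\supp\chi$ is $\sigma$-nonresonant modulo $\Lambda$, with $K=\sigma^{-1/(d+2)}$. Apply Lemma~\ref{l:NF} with the time $\tau/\sigma$. Up to a remainder that is negligible on $\supp\chi$, it conjugates $P$ to $\Op(H+hR_\Lambda+W)$, with $W\in\tau^{-2}\Sy_\sigma$.

We check \eqref{e:persist} for $a=(1+\cos2\pi k\cdot x)\chi$, by estimating $\frac ih$ times the commutator in $\Sy_{1/\tau}$. The term $W$ contributes $O(1/\tau)$. The term $H$ contributes $2\xi\cdot\partial_xa+hXa=O(1/\tau+h/\sigma)$, since $X|\pi_\Lambda\xi|^2=0$. The term $h\widehat R_0(\xi)$ contributes $O(h)$. Finally, by \eqref{e:RLap}, $R_\Lambda-\widehat R_0=-2B_0\pi_\Lambda\xi\cdot\nabla\phi_\Lambda$ obeys the estimates of $\tau^{-1}\Sy_{1/\tau}$ on $\supp\chi$, so it also contributes $O(h)$.

By Lemma~\ref{l:persist}, equidistribution fails at all scales $O(h^{-1+2\eps})$. As $\eps$ is arbitrarily small, part~2 follows.
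\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
Under (b), $\|\widehat B_l\|=4\pi^2|\widehat\phi_l|\,|l|\,|B_0l|$ for $l\neq0$. Hence
\[
\|\phi''(x)\|\le\|B_0^{-1}\|\sum_{l\ne0}\|\widehat B_l\|<1,
\]
and (c) holds. The equivalences now follow from Theorems~\ref{t:Lap} and~\ref{t:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:eig}]
Put $h=1/\lambda$ and choose $E_1<1<E_2$. Then $(P-1)u_\lambda=O(h/\tau_h)$ for some $\tau_h\gg h^{-1+1/d}$. We proved \eqref{e:goal} for such scales in Section~\ref{s:equi}. By (Q3), $\Op(\chi)u_\lambda=u_\lambda+o(1)$ if $\chi=1$ near $\Omega$. So $\langle e_ku_\lambda,u_\lambda\rangle\to0$ for every $k\ne0$.

If the conclusion held for all quasimodes of width $O(\lambda^{1/d})$, then \eqref{e:goal} would hold for $\tau_h=h^{-1+1/d}$. Lemma~\ref{l:quasi} would give equidistribution at this scale, contrary to Theorem~\ref{t:Lap}.
\end{proof}

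\end{document}
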